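\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spow}[2]{\lceil #1\rfloor^{#2}}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\sat}{sat}

\begin{document}
\title{The Optimal Accuracy of Finite-Dimensional Differentiators of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least worst-case error of a robust exact differentiator is given by the Landau--Kolmogorov constants, and it is attained by operators acting on the input history. The differentiators used in control are instead finite-dimensional dynamical systems. We determine the best accuracy of this class for every order. It is given by a new extremal constant, which is strictly larger than the Landau--Kolmogorov constant for every derivative except possibly the highest. Hence, from order two on, finite-dimensional differentiators cannot approach the optimum, whatever their dimension, gains or output map. Conversely, a time-invariant extension of Moreno's differentiator comes arbitrarily close to the new constant, within an assigned time and from every initial state. Its error is less than twice the optimum at every order. To improve on the new constant over a bounded range of noise amplitudes, a state dimension logarithmic in that range is necessary and sufficient.
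\end{abstract}

\section{Introduction}

A signal $f$ on $[0,\infty)$ with $|f^{(n)}|\le L$ is measured as $u=f+\nu$. The constant $L$ is known. The noise $\nu$ is measurable and satisfies $|\nu|\le N$, where $N$ is unknown. We consider the estimation of $\dot f,\dots,f^{(n-1)}$ by a \emph{finite-dimensional differentiator} of order $n-1$,
\begin{equation}\label{eq:sys}
\dot x\in F(t,x,u),\qquad y=H(t,x,u),\qquad x(0)=x_0\in\R^m .
\end{equation}
Here $F$ is upper semicontinuous with nonempty, compact, convex values, and $H$ is an arbitrary map into $\R^{n-1}$. This class contains differential equations with continuous right-hand side and discontinuous ones in the sense of Filippov \cite{Fil}. Their gains may be time-varying or adaptive. We ask for the smallest constant $c$ for which a system \eqref{eq:sys} guarantees, after a transient and for all small $N$,
\begin{equation}\label{eq:acc}
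|y_k(t)-f^{(k)}(t)|\le c\,N^{1-k/n}(2L)^{k/n}.
\end{equation}

Levant's differentiator \cite{Lev98,Lev03} is exact in finite time and satisfies \eqref{eq:acc} for some $c$. Closed-form error bounds for it are given in \cite{See23b}. Convergence in a time independent of the initial error was obtained for $n=2$ in \cite{CMF11} and for all orders in \cite{AMF13}. Moreno \cite{Mor} achieved it at every order with a time-invariant system that is homogeneous in the bi-limit. These works give the right exponents in \eqref{eq:acc}, but not the best constant.

Lower bounds on $c$ come from the Landau--Kolmogorov inequalities \cite{LLY17}. Seeber and Haimovich found the optimum among all causal exact differentiators, first for $n=2$ \cite{SH23} and recently for every order \cite{SH26}. For large times it is $c=C_{n,k}$, the Landau--Kolmogorov constant of the half-line. Their optimal differentiators are operators on the input history and are not given in the form \eqref{eq:sys}. For $n=2$ little is lost by using \eqref{eq:sys}, since the super-twisting differentiator can be tuned to come arbitrarily close to $C_{2,1}$ \cite{See23a}. One might expect the same at higher orders, at least if additional states are allowed.

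We show that this is false, and we identify the correct constant. The infimum of $c$ over all systems \eqref{eq:sys} is a number $\Gamma_{n,k}$, defined by an extremal problem with two noise levels, and $\Gamma_{n,k}>C_{n,k}$ whenever $k\le n-2$. The reason is that an exact differentiator must be prepared for noise on infinitely many time scales, and a finite-dimensional state cannot record all of them. We also show that fixed-time convergence costs nothing in this respect: fixed-time differentiators approach $\Gamma_{n,k}$ for all $k$ simultaneously.

The proofs use several ideas from elsewhere. The lower bound applies the Borsuk--Ulam theorem, as in the theory of nonlinear widths \cite{DHM}. Adapting a window length to the observed noise is the idea of \cite{SH23}. A bank of stable filters followed by a static map is familiar from fading-memory approximation \cite{BC} and from Kazantzis--Kravaris/Luenberger observers \cite{AP}. Our static map combines McShane's extension formula \cite{McS} with a comparison of noise levels in the spirit of Lepski \cite{Lep}.

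Section~\ref{sec:pre} collects definitions and known results. Section~\ref{sec:main} states the theorems and describes the differentiator, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:ex} quantifies the gap for $n=3$, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

Throughout, $n\ge2$, $1\le k\le n-1$ and $\alpha=1-k/n$. Vectors carry the maximum norm $|\cdot|$. We write $\spow{s}{p}=|s|^p\operatorname{sign}s$ and $s_+=\max\{s,0\}$. The set-valued sign, with $\Sign0=[-1,1]$, is denoted by $\Sign$, and $\sat_a$ is the saturation at $\pm a$. Scalar maps act on vectors componentwise.

A bound on $h^{(n)}$ is understood almost everywhere, with $h^{(n-1)}$ locally absolutely continuous. Let $\mathcal F_L$ be the set of functions with $|f^{(n)}|\le L$, and let $Jf=(f,\dots,f^{(n-1)})$. The rescaled function $h^{[\tau]}(t)=\tau^nh(t/\tau)$ has the same bound on its $n$-th derivative as $h$.

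\begin{defn}\label{def:acc}
System \eqref{eq:sys} has \emph{accuracy $c$} for the $k$-th derivative on a set $\mathcal N\subset(0,\infty)$ if, for all $N\in\mathcal N$ and $R\ge0$, there is a time $T$ with the following property. For every $f\in\mathcal F_L$ with $|Jf(0)|\le R$ and every noise with $|\nu|\le N$, all maximal solutions are defined on $[0,\infty)$ and satisfy \eqref{eq:acc} for $t\ge T$.
\end{defn}

This is the notion of \cite{SH23}, without any regularity requirement on $T$.

The Landau--Kolmogorov constant \cite{SC} is
\[
C_{n,k}=\max\{h^{(k)}(0):\ |h|\le1,\ |h^{(n)}|\le1\text{ on }(-\infty,0]\}\in(0,\infty).
\]
By scaling, if $|h|\le N$ and $|h^{(n)}|\le A$ on $(-\infty,0]$, then
\begin{equation}\label{eq:LK}
|h^{(k)}|\le C_{n,k}N^{\alpha}A^{k/n}\quad\text{on }(-\infty,0].
\end{equation}
It is known that $C_{2,1}=2$ and $C_{3,1}=9\cdot24^{-1/3}$.

We also use Lerch's theorem. If $g$ is measurable, $|g(\sigma)|\le Ke^{a\sigma}$, and $\int_0^\infty e^{-l\sigma}g(\sigma)\,d\sigma=0$ for all large integers $l$, then $g=0$ almost everywhere.

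Finally we recall Moreno's differentiator. Fix $d_0=-1$ and $0<d_\infty<1/(n-1)$. For $j\in\{0,\infty\}$ and $0\le i\le n-1$ let $r_{j,i}=1-(n-1-i)d_j$, and put $\Delta^j_\lambda e=(\lambda^{r_{j,i}}e_i)_i$. A continuous function $g$ is \emph{bl-homogeneous} \cite{APA} of degrees $l_0,l_\infty$ if $\lambda^{-l_j}g(\Delta^j_\lambda e)$ converges as $\lambda\to j$, uniformly on compact subsets of $\R^n\setminus\{0\}$. The two limits are its \emph{approximations}. The differentiator is
\begin{equation}\label{eq:base}
\dot z_i=z_{i+1}+v_i\ \ (i\le n-2),\qquad \dot z_{n-1}=v_{n-1},\qquad v_i\in\Phi_i(w),\quad w=u-z_0 .
\end{equation}
The injections $\Phi_i$ are those of \cite[Eqs.~(1)--(4)]{Mor}, with the gains included. They satisfy $|\Phi_i(w)|=O(|w|^{(r_{j,i}+d_j)/r_{j,0}})$ as $|w|\to j$. They are continuous for $i\le n-2$, and $\Phi_{n-1}$ is $\kappa\Sign$ plus a continuous function that vanishes at $0$. Without noise, the error $e=z-Jf$ satisfies $\dot e\in E(e)$, where
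\[
E_i(e)=e_{i+1}+\Phi_i(-e_0)\ \ (i\le n-2),\qquad E_{n-1}(e)=\Phi_{n-1}(-e_0)+[-L,L].
\]

\begin{prop}[{\cite[Propositions 3 and 4, Sections III-C and IV]{Mor}}]\label{prop:Mor}
For every $\kappa>L$ the gains can be chosen so that there are $p_0,p_\infty>1$, $\eta_0,\eta_\infty>0$ and a positive definite, radially unbounded $\mathcal C^1$ function $V$ with
\[
\nabla V(e)\cdot g\le-W(e):=-\eta_0V(e)^{1+d_0/p_0}-\eta_\infty V(e)^{1+d_\infty/p_\infty}\qquad\text{for all }g\in E(e).
\]
The function $V$ is bl-homogeneous of degrees $p_j$, with positive definite approximations, and $\partial V/\partial e_i$ is bl-homogeneous of degrees $p_j-r_{j,i}$.
\end{prop}

\section{Accuracy of finite-dimensional differentiators}\label{sec:main}

Let $N_1,N_2>0$ and $s\ge0$. Let $h_1,h_2$ be functions on $(-\infty,0]$, and let $h$ be a function on $(-\infty,s]$ with $h^{(n-1)}$ locally absolutely continuous. We call $(h_1,h_2,h)$ \emph{admissible} if
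\begin{equation}\label{eq:adm}
\begin{aligned}
&h=h_1+h_2,\quad |h_i|\le N_i,\quad |h_i^{(n)}|\le1 &&\text{on }(-\infty,0],\\
&|h|\le N_1+N_2,\quad |h^{(n)}|\le1&&\text{on }[0,s].
\end{aligned}
\end{equation}
Define
\begin{equation}\label{eq:Gamma}
\Gamma_{n,k}=\sup\frac{h^{(k)}(s)}{N_1^\alpha+N_2^\alpha},
\end{equation}
where the supremum is over all $N_1,N_2,s$ and all admissible triples.

One should think of $h$ as the difference of two signals with noise levels $N_1$ and $N_2$. Before time $0$ they produced different inputs, which the differentiator failed to tell apart. After time $0$ they produce the same input.

\begin{thm}\label{thm:main}
Let $n\ge2$.

(a) If a differentiator \eqref{eq:sys} has accuracy $c$ for the $k$-th derivative on some interval $(0,\bar N]$, then $c\ge\Gamma_{n,k}$.

(b) For every $\varepsilon>0$ there are $m$ and $\vartheta>0$ with the following property. For all $L,\bar T>0$ there is a time-invariant differentiator of dimension $m$, with continuous output map $y=H(x)$, such that
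\[
|y_k(t)-f^{(k)}(t)|\le(1+\varepsilon)\Gamma_{n,k}N^{1-k/n}(2L)^{k/n},\qquad t\ge\bar T,\quad k=1,\dots,n-1 .
\]
This holds for every initial state, every $f\in\mathcal F_L$, every $N\in[0,\vartheta L\bar T^n]$, every noise with $|\nu|\le N$, and every solution. In particular, the differentiator is exact in the fixed time $\bar T$.
\end{thm}

\begin{thm}\label{thm:gap}
We have $C_{n,k}\le\Gamma_{n,k}\le2^{k/n}C_{n,k}$ and $\Gamma_{2,1}=C_{2,1}$. If $k\le n-2$, then $\Gamma_{n,k}>C_{n,k}$.
\end{thm}

The proofs are deferred to Section~\ref{sec:proofs}. For $n\ge3$, the two theorems show that the optimal differentiators of \cite{SH26} have no realization \eqref{eq:sys}, and that increasing the dimension does not close the gap. On the other hand, for small $\varepsilon$ the error in Theorem~\ref{thm:main}(b) is less than twice the optimum, at every order.

\begin{rem}\label{rem:range}
A restriction of the form $N\le\vartheta L\bar T^n$ is unavoidable in (b). On $[0,\bar T]$, the input $N(t/\bar T)^k$ is both a noise-free signal and the zero signal plus noise. Exactness at time $\bar T$ therefore forces an error $k!\,N/\bar T^k$, which violates \eqref{eq:acc} once $N/(L\bar T^n)$ is large. If finite-time convergence suffices, the restriction can be removed (Remark~\ref{rem:global}).
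\end{rem}

\subsection{The differentiator}

We describe the differentiator of Theorem~\ref{thm:main}(b) for $2L=1$ and $\varepsilon\le1$. Other values of $L$, and any value of $\bar T$, are obtained by scaling.

The first block is \eqref{eq:base} with $\kappa=(1+\varepsilon)/2$. The other blocks depend on one integer $q\ge2$. Put $D_a(s)=\spow{s-\sat_as}{2}$, and
\[
Q(a,b)=\sat_q(a/b)\ \text{ if }b>0,\qquad Q(a,b)=q\Sign a\ \text{ if }b\le0 .
\]
A scalar state $\rho$ follows the time scale of the observed noise:
\begin{equation}\label{eq:rho}
\dot\rho=\chi-\tfrac1q-D_1(\rho),\qquad \chi\in\tfrac12+\tfrac12\Sign\big(|w|-\spow{\rho}{n}\big).
\end{equation}
Filters with states $M_l\in\R^{n+2}$, $l=n+1,\dots,n+q$, record the injections on that time scale:
\begin{equation}\label{eq:mem}
\begin{aligned}
\dot M_l&\in\xi-l\,Q(M_l,\rho)-D_q(M_l),\\
\xi&\in\{1\}\times Q(w,\spow{\rho}{n})\times\prod_{i=0}^{n-2}Q(v_i,\spow{\rho}{n-1-i})\times\{v_{n-1}\}.
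\end{aligned}
\end{equation}
The same selections of $v_{n-1}$ and $\xi$ are used in all equations. With $M=(M_l)_l$, the outputs are
\begin{equation}\label{eq:out}
y_k=z_k+\rho^{n-k}\,\psi_k\big(\sat_q(M/\rho)\big)\ \text{ if }\rho>0,\qquad y_k=z_k\ \text{ if }\rho\le0 .
\end{equation}
The Lipschitz functions $\psi_k$ are defined in Section~\ref{sec:output} and do not depend on the input. The right-hand side of \eqref{eq:base}, \eqref{eq:rho}, \eqref{eq:mem} is upper semicontinuous with compact convex values. The output map is continuous, and the dimension is $m=n+1+q(n+2)$.

\subsection{Dimension and noise range}

Accuracies below $\Gamma_{n,k}$ are possible on a bounded range of noise levels. The next theorem gives their cost.

\begin{thm}\label{thm:dim}
Let $C_{n,k}<c<\Gamma_{n,k}$. There are $a_1,a_2,a_3>0$, depending only on $n,k,c$, such that for $\bar N/\underline N\ge a_3$ the least dimension $m$ of a differentiator \eqref{eq:sys} with accuracy $c$ for the $k$-th derivative on $[\underline N,\bar N]$ satisfies
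\[
a_1\log(\bar N/\underline N)\le m\le a_2\log(\bar N/\underline N).
\]
The upper bound is attained by linear time-invariant filters followed by a Lipschitz map.
\end{thm}

\section{Proof of the results}\label{sec:proofs}

Dividing the input by $2L$, we may assume that $2L=1$. The right-hand side of \eqref{eq:acc} is then $cN^\alpha$. We fix a smooth function $\omega:\R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[-\frac12,\infty)$.

\subsection{The extremal constant}

\begin{IEEEproof}[Proof of Theorem \ref{thm:gap}]
Write $C=C_{n,k}$. Taking $s=0$, $h_2=0$ and $N_2\to0$ gives $\Gamma_{n,k}\ge C$. An admissible $h$ satisfies $|h|\le N_1+N_2$ and $|h^{(n)}|\le2$ on $(-\infty,s]$. So \eqref{eq:LK} and $(N_1+N_2)^\alpha\le N_1^\alpha+N_2^\alpha$ give $\Gamma_{n,k}\le2^{k/n}C$.

Let $k\le n-2$, and let $h_*$ attain the maximum that defines $C$. Choose $\gamma>0$ so small that $b(t)=\gamma\,\omega(t)t^{n-1}/(n-1)!$ satisfies $|b|\le1$ and $|b^{(n)}|\le1$ on $(-\infty,0]$. For $s,\tau>0$ put $h_1(t)=h_*(t-s)$, $h_2=b^{[\tau]}$ and
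\[
h(t)=h_*(t-s)+\gamma\tau\,\frac{t^{n-1}}{(n-1)!},\qquad 0\le t\le s .
\]
This triple is admissible with $N_1=1+\gamma\tau s^{n-1}$ and $N_2=\tau^n$. Since $N_1^\alpha\le N_1$,
\[
h^{(k)}(s)-C(N_1^\alpha+N_2^\alpha)\ge\gamma\tau s^{n-1-k}\Big(\frac1{(n-1-k)!}-Cs^k\Big)-C\tau^{n-k}.
\]
Choose $s$ so small that the bracket is positive. As $n-k\ge2$, the right-hand side is positive for small $\tau$. Thus $\Gamma_{n,k}>C$.

Now let $n=2$, and consider an admissible triple with $\dot h(s)>0$. On any subinterval of $[0,s]$ where $\dot h>0$, the function $\dot h^2-2h$ is nonincreasing. If $\dot h$ has a zero in $[0,s]$, we start from the last zero and get $\dot h(s)^2\le4(N_1+N_2)$. Otherwise put $b_i=\dot h_i(0)_+$. Taylor's formula for $h_i(-b_i)$ gives $b_i^2\le2(N_i+h_i(0))\le4N_i$. Hence
\[
\dot h(s)^2\le(b_1+b_2)^2+2h(s)-2h(0)\le4(N_1+N_2)+2b_1b_2\le4\big(\sqrt{N_1}+\sqrt{N_2}\big)^2 .
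\]
In both cases the ratio in \eqref{eq:Gamma} is at most $2=C_{2,1}$.
\end{IEEEproof}

\subsection{The lower bound}

\begin{lem}\label{lem:BU}
Let $P=[-1,1]^{m+1}$, and let $u_\theta(t)$ be continuous in $(t,\theta)\in[0,t_*]\times P$. Suppose that, for every input $u_\theta$, all maximal solutions of \eqref{eq:sys} are defined on $[0,t_*]$. Then for some $\theta\in\partial P$ there are solutions with inputs $u_\theta$ and $u_{-\theta}$ that have the same state at time $t_*$.
\end{lem}

\begin{IEEEproof}
Put $G(t,x,\theta)=F(t,x,u_\theta(t))$. We use the closure theorem for upper semicontinuous, convex-valued inclusions \cite[\S7]{Fil}: a uniform limit of solutions, or of approximate solutions with vanishing graph error, is a solution.

The solutions for all $\theta\in P$ are bounded by a common constant $R$. Otherwise a diagonal argument would produce a solution that is unbounded on a subinterval of $[0,t_*]$.

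By Cellina's approximate selection theorem \cite[Ch.~1, \S12]{AC}, for each $p\in\mathbb N$ there is a locally Lipschitz function $G_p$ whose graph lies within distance $1/p$ of the graph of $G$. Multiply $G_p$ by a Lipschitz cutoff that equals $1$ for $|x|\le R+1$ and $0$ for $|x|\ge R+2$. The resulting differential equation has a unique solution $x_p(\cdot,\theta)$ starting at $x_0$, and it depends continuously on $\theta$.

The Borsuk--Ulam theorem, applied to the map $\theta\mapsto x_p(t_*,\theta)$ from $\partial P$ to $\R^m$, gives $\theta_p\in\partial P$ with $x_p(t_*,\theta_p)=x_p(t_*,-\theta_p)$. The functions $x_p(\cdot,\pm\theta_p)$ are uniformly Lipschitz. Along a subsequence they converge uniformly, and $\theta_p\to\theta$. Each limit solves the inclusion with parameter $\pm\theta$ as long as its norm is below $R+1$. Its norm therefore never exceeds $R$, and it is a solution on all of $[0,t_*]$.
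\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}(a) and of the lower bound in Theorem \ref{thm:dim}]
Let $c<\Gamma_{n,k}$. Choose an admissible triple with
\begin{equation}\label{eq:viol}
h^{(k)}(s)>c\,(N_1^\alpha+N_2^\alpha).
\end{equation}

\emph{Step 1: localization.} We may assume that, for some $0<a<A$, each $h_i$ vanishes on $(-\infty,-A]$ and equals a polynomial $P_i$ of degree less than $n$ on $[-a,0]$.

To arrange this, first replace $h_i$ by $\omega(t/A)h_i$. By \eqref{eq:LK} and Leibniz' rule, its $n$-th derivative is bounded by $1+O(1/A)$. Divide all three functions by this bound. Next replace $h_i$ on $[-a,0]$ by its Taylor polynomial of degree $n-1$ at $-a$. This changes $h_i$ and $Jh_i(0)$ by $O(a)$. Admissibility is restored by adding to $h$ on $[0,s]$ a polynomial of degree less than $n$ and size $O(a)$, and by increasing $N_1,N_2$ by $O(a)$. Inequality \eqref{eq:viol} survives if $A$ is large and $a$ is small.

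\emph{Step 2: two noise-free patterns.} For $B\ge2A$ and $t\le0$ put
\[
g_1=\tfrac12\,\omega(t/B)\,(P_1-h_1),\qquad g_2=-\tfrac12\,\omega(t/B)\,(P_2-h_2).
\]
Both functions are supported in $[-B,-a]$, and we extend them by zero. For $t\le-A$ their $n$-th derivatives are $O(1/B)$, because $\deg P_i<n$. On $[-A,0]$ we have $g_1^{(n)}=-h_1^{(n)}/2$ and $g_2^{(n)}=h_2^{(n)}/2$. So we can fix $B$ such that
\begin{equation}\label{eq:patterns}
g_1,\quad g_2,\quad g_1+h_1,\quad g_2-h_2\ \in\ \mathcal F_{1/2}\quad\text{on }(-\infty,0].
\end{equation}

\emph{Step 3: one pattern is forgotten.} Let $N_-=\min\{N_1,N_2\}$ and $N_+=\max\{N_1,N_2\}$. Suppose that a differentiator of dimension $m$ has accuracy $c$ on $[\underline N,\bar N]$, where
\begin{equation}\label{eq:range}
\bar N/\underline N\ge(N_+/N_-)(B/a)^{nm}.
\end{equation}
We derive a contradiction. This proves both claims, since $N_\pm$, $a$ and $B$ depend only on $n,k,c$.

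Put $\tau_j=(\bar N/N_+)^{1/n}(a/B)^j$ for $j=0,\dots,m$. All the levels $N_i\tau_j^n$ lie in $[\underline N,\bar N]$. Let $t_*$ exceed $B\tau_0$ and the convergence times of these finitely many levels for $R=0$. Shift time so that the differentiator starts at $-t_*$. For $\theta=(\theta_0,\dots,\theta_m)\in P$ define
\[
u_\theta=\sum_{j=0}^m\Big(\frac{1+\theta_j}{2}\,g_1^{[\tau_j]}+\frac{1-\theta_j}{2}\,g_2^{[\tau_j]}\Big).
\]
The $j$-th summand is supported in $I_j=[-B\tau_j,-a\tau_j]$, and these intervals have disjoint interiors. Hence $u_\theta\in\mathcal F_{1/2}$, and $u_\theta$ vanishes near $-t_*$ and near $0$.

Lemma~\ref{lem:BU} gives $\theta\in\partial P$ and solutions with inputs $u_\theta$ and $u_{-\theta}$ that have the same state at time $0$. After exchanging $\theta$ and $-\theta$ if necessary, $\theta_j=1$ for some $j$. Write $\tau=\tau_j$. On $I_j$ we then have $u_\theta=g_1^{[\tau]}$ and $u_{-\theta}=g_2^{[\tau]}$.

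\emph{Step 4: two signals with the same output.} For $t\le0$ put
\[
f_1=u_\theta+h_1^{[\tau]},\qquad f_2=u_{-\theta}-h_2^{[\tau]}.
\]
The $n$-th derivative of $h_i^{[\tau]}$ is supported in $I_j$. By \eqref{eq:patterns}, therefore, $f_1,f_2\in\mathcal F_{1/2}$. Both vanish near $-t_*$, and $J(f_1-f_2)(0)=Jh^{[\tau]}(0)$. Continue them to $[0,s\tau]$ by
\[
f_1^{(n)}=-f_2^{(n)}=\tfrac12\big(h^{[\tau]}\big)^{(n)},
\]
so that $f_1-f_2=h^{[\tau]}$ on this interval.

Let $f_1$ be measured as $u_\theta$ and $f_2$ as $u_{-\theta}$ for $t<0$. On $[0,s\tau]$ let both be measured as
\[
u=f_1-\frac{N_1}{N_1+N_2}\,h^{[\tau]}=f_2+\frac{N_2}{N_1+N_2}\,h^{[\tau]}.
\]
The noise on $f_i$ is bounded by $N_i\tau^n$. After time $s\tau$, extend each signal by its Taylor polynomial, without noise.

The two solutions from Step 3 have a common continuation on $[0,s\tau]$, so they give the same output at time $s\tau$. The accuracy bound for the two signals yields
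\[
\tau^{n-k}h^{(k)}(s)=f_1^{(k)}(s\tau)-f_2^{(k)}(s\tau)\le c\,\tau^{n-k}(N_1^\alpha+N_2^\alpha).
\]
This contradicts \eqref{eq:viol}.
\end{IEEEproof}

\subsection{The transient of the differentiator}

We turn to Theorem~\ref{thm:main}(b). Fix $\varepsilon\in(0,1]$ and the gains of Proposition~\ref{prop:Mor} for $\kappa=(1+\varepsilon)/2$. We first need a noise bound for \eqref{eq:base} that is uniform in the initial state.

\begin{lem}\label{lem:base}
There are $\mu\ge1$ and $N_0,T_0>0$ such that, for $f\in\mathcal F_{1/2}$ and $|\nu|\le N\le N_0$, all solutions of \eqref{eq:base} are defined on $[0,\infty)$ and satisfy, for $t\ge T_0$,
\begin{equation}\label{eq:basebounds}
|e_i|\le\mu N^{\frac{n-i}{n}}\ \ (i\le n-1),\qquad |v_i|\le\mu|w|^{\frac{n-1-i}{n}}\ \ (i\le n-2),\qquad |v_{n-1}|\le\tfrac12+\varepsilon .
\end{equation}
\end{lem}

\begin{IEEEproof}
With noise we have $\dot e\in E(\tilde e)$, where $\tilde e=e-(\nu,0,\dots,0)$. We claim that there are $N_0,\mu_0>0$ such that
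\[
\nabla V(e)\cdot g\le-\tfrac12W(e)\quad\text{whenever }g\in E(\tilde e),\ \ |\nu|\le N_0,\ \ V(e)>\mu_0|\nu|^{p_0/n}.
\]
If not, there is a sequence of counterexamples with $\nu\to0$ and $|\nu|^{p_0/n}/V(e)\to0$. Since $\nabla V(\tilde e)\cdot g\le-W(\tilde e)$, we obtain a contradiction once we show that, along a subsequence,
\begin{equation}\label{eq:pert}
V(\tilde e)/V(e)\to1,\qquad\big(\nabla V(e)-\nabla V(\tilde e)\big)\cdot g=o(W(e)).
\end{equation}
If $e$ tends to a nonzero point, this follows from continuity. Otherwise we may assume $|e|\to j\in\{0,\infty\}$. Write $e=\Delta^j_\lambda\bar e$ with $|\bar e|=1$, so that $\lambda\to j$, and let $\bar e$ converge.

In both cases $\nu=o(\lambda^{r_{j,0}})$. For $j=0$ this holds because $V(e)$ is comparable to $\lambda^{p_0}$ and $r_{0,0}=n$. Thus $\Delta^j_{1/\lambda}\tilde e$ and $\bar e$ have the same limit. Bl-homogeneity now gives $V(\tilde e)/V(e)\to1$ and $\partial_iV(e)-\partial_iV(\tilde e)=o(\lambda^{p_j-r_{j,i}})$. Moreover $g_i=O(\lambda^{r_{j,i}+d_j})$, and $W(e)$ is at least a constant times $\lambda^{p_j+d_j}$. This proves \eqref{eq:pert} and the claim.

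It follows that $e$ is bounded, and that $V(e)\le\mu_0N^{p_0/n}$ for all
\[
t\ge T_0=2\int_0^\infty\frac{dV}{\eta_0V^{1-1/p_0}+\eta_\infty V^{1+d_\infty/p_\infty}},
\]
where the integral is finite. Homogeneity of $V$ in the $0$-limit gives the bounds on $e_i$. Then $w=\nu-e_0=O(N)$. After decreasing $N_0$ and increasing $\mu$, the bounds on $v_i$ follow from the behavior of $\Phi_i$ near $0$.
\end{IEEEproof}

Put $\beta=(2\mu)^{1/n}$, and decrease $N_0$ so that $\beta N_0^{1/n}\le1$. None of these constants depends on $q$.

A \emph{run with noise level $N\ge0$} consists of absolutely continuous functions $e,\rho,M$ and measurable functions $w,v,\chi$ on $[-qN^{1/n},0]$ with the following properties:
\begin{itemize}
\item[(R1)] $\dot e_i=e_{i+1}+v_i$ for $i\le n-2$, $\ |\dot e_{n-1}-v_{n-1}|\le\frac12$, and $|w+e_0|\le N$;
\item[(R2)] the bounds \eqref{eq:basebounds} hold;
\item[(R3)] $0\le\rho\le\beta N^{1/n}$, $\ \dot\rho=\chi-1/q$, $\ 0\le\chi\le1$, and $\chi=1$ where $|w|>\rho^n$;
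\item[(R4)] $|M|\le q\rho$, and $\dot M_l=\xi-lM_l/\rho$ where $\rho>0$, with $\xi$ as in \eqref{eq:mem}.
\end{itemize}
The bounds on $e,\rho,M$ hold everywhere, and the other relations almost everywhere.

Runs can be rescaled. Stretch time by a factor $\tau>0$, and multiply $N$ and $w$ by $\tau^n$, $e_i$ by $\tau^{n-i}$, $v_i$ by $\tau^{n-1-i}$, and $\rho$ and $M$ by $\tau$. The result is again a run.

\begin{lem}\label{lem:run}
There is a time $T_q$ such that, for $f\in\mathcal F_{1/2}$ and $|\nu|\le N\le N_0$, every solution of \eqref{eq:base}, \eqref{eq:rho}, \eqref{eq:mem} is defined on $[0,\infty)$ and, for each $t\ge T_q$, becomes a run with noise level $N$ when $t$ is shifted to $0$.
\end{lem}

\begin{IEEEproof}
Equations \eqref{eq:rho} and \eqref{eq:mem} consist of locally bounded terms and the dissipative terms $-D_1$ and $-D_q$. So they have no finite escape time. After $T_0$, properties (R1) and (R2) hold, and therefore $|w|\le\beta^nN$ and $|\xi|\le q$.

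If $\rho>\beta N^{1/n}$, then $\chi=0$, and if $\rho<0$, then $\chi=1$. In both cases
\[
\tfrac{d}{dt}|\rho|\le-\tfrac1q-(|\rho|-1)_+^2 .
\]
Hence, after a further time that depends only on $q$, the state $\rho$ stays in $[0,\beta N^{1/n}]\subset[0,1]$. Then (R3) holds.

Now let $M'$ be a component of $M_l$, and put $Y=|M'|-q\rho$. Where $Y>0$ we have $Q(M',\rho)=q\operatorname{sign}M'$. Since $l\ge3$,
\[
\dot Y\le q-lq+1-(|M'|-q)_+^2\le-1-(Y-q)_+^2 .
\]
So $|M|\le q\rho\le q$ after another time that depends only on $q$, and (R4) follows. Waiting an additional time $q\ge qN^{1/n}$ completes the proof.
\end{IEEEproof}

\subsection{The output map}\label{sec:output}

Put $c_k=(1+\varepsilon)\Gamma_{n,k}$. The next lemma is the main step. It says that the state $(\rho,M)$ determines the error of the first block as accurately as we need.

\begin{lem}\label{lem:key}
If $q$ is large enough, then for all $k$ and any two runs $a,b$ with $\rho^a(0)=\rho^b(0)=:\rho(0)$,
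\begin{equation}\label{eq:key}
|e_k^a(0)-e_k^b(0)|\le c_k(N_a^\alpha+N_b^\alpha)+q\,\rho(0)^{n-k-1}|M^a(0)-M^b(0)|.
\end{equation}
\end{lem}

\begin{IEEEproof}
Suppose that, for some $k$, inequality \eqref{eq:key} fails for infinitely many $q$. A violating pair cannot have $N_a=N_b=0$. We rescale it so that $\max\{N_a,N_b\}=1$. Then $e,w,v,\rho,\chi$ are bounded, and $e,\rho$ are Lipschitz, with constants independent of $q$.

We pass to subsequences freely. Members of the sequence carry a hat, and their limits do not. We may assume that the noise levels and the values of $\hat e$ and $\hat\rho$ at time $0$ converge. It suffices to prove
\begin{equation}\label{eq:goal}
|e_k^a(0)-e_k^b(0)|\le(1+\varepsilon)^{k/n}\Gamma_{n,k}(N_a^\alpha+N_b^\alpha),
\end{equation}
because the violation of \eqref{eq:key} gives the reverse inequality with the larger factor $1+\varepsilon$.

\emph{Step 1: the limit of one run.} Consider one of the two runs, and suppose that $\hat N\to N>0$. Its intervals exhaust $(-\infty,0]$. We may assume that $\hat e,\hat\rho$ converge locally uniformly, and that $\hat w,\hat v,\hat\chi$ converge weakly-$*$ on bounded intervals. The limit satisfies (R1), $|v_{n-1}|\le\frac12+\varepsilon$ and $\dot\rho=\chi\ge0$. Hence $\rho$ vanishes exactly on $(-\infty,t_0]$, for some $t_0\in[-\infty,0]$.

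Let $I\subset(-\infty,t_0]$ be a bounded interval. Then $\hat\rho\to0$ uniformly on $I$, and so $\int_I\hat\chi\to0$. By (R3), $|\hat w|\le\hat\rho^n+2\mu\hat\chi$. Thus $\hat w\to0$ in $L^1(I)$. By (R2) and H\"older's inequality, also $\hat v_i\to0$ in $L^1(I)$ for $i\le n-2$. Consequently,
\begin{equation}\label{eq:past}
e_i=e_0^{(i)},\qquad|e_0|\le N,\qquad|e_0^{(n)}|\le1+\varepsilon\qquad\text{on }(-\infty,t_0].
\end{equation}

\emph{Step 2: the case $\rho(0)=0$.} If a run has limiting level $N=0$, then $e_k(0)=0$ by (R2). If it has $N>0$, then $t_0=0$, and \eqref{eq:past} and \eqref{eq:LK} give $|e_k(0)|\le(1+\varepsilon)^{k/n}C_{n,k}N^\alpha$. Adding the bounds for the two runs proves \eqref{eq:goal}.

\emph{Step 3: the limit of the filters when $\rho(0)>0$.} By (R3), both limiting noise levels are now positive. The violation of \eqref{eq:key} implies $|\hat M^a(0)-\hat M^b(0)|=O(1/q)$.

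For each run define a backward time change by
\[
\frac{d\hat t}{d\sigma}=-\hat\rho(\hat t),\qquad\hat t(0)=0,\qquad\text{and put }\hat R=\hat\rho\circ\hat t .
\]
By (R3) it is defined for $0\le\sigma\le q/\beta$. Since $\hat\rho$ is $1$-Lipschitz,
\begin{equation}\label{eq:R}
\hat\rho(0)e^{-\sigma}\le\hat R(\sigma)\le\beta .
\end{equation}
Variation of constants in (R4) gives, for fixed $l>n$ and large $q$,
\[
\hat M_l(0)=\int_0^{q/\beta}e^{-l\sigma}\hat R(\sigma)\,\hat\xi(\hat t(\sigma))\,d\sigma+e^{-lq/\beta}\hat M_l\big(\hat t(q/\beta)\big).
\]
The last term is at most $q\beta e^{-lq/\beta}$, which tends to $0$. By \eqref{eq:R}, the integrand is bounded by $Ke^{-(l-n)\sigma}$, with $K$ independent of $q$.

The functions $\hat t$ converge locally uniformly to the solution of $dt/d\sigma=-\rho(t)$, $t(0)=0$. This solution maps $[0,\infty)$ onto $(t_0,0]$ and is locally bi-Lipschitz. Put $R=\rho\circ t$. For fixed $\Sigma>0$, the integral over $[0,\Sigma]$ equals
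\[
\int_{\hat t(\Sigma)}^0\exp\Big(-l\int_{t'}^0\frac{dt''}{\hat\rho(t'')}\Big)\,\hat\xi(t')\,dt' .
\]
On this interval $\hat\rho$ is bounded away from zero, so the saturations in $\hat\xi$ are inactive for large $q$. The exponential factor converges uniformly, and $\hat\xi$ converges weakly-$*$ to
\[
\xi=\big(1,\ w/\rho^n,\ v_0/\rho^{n-1},\ \dots,\ v_{n-2}/\rho,\ v_{n-1}\big).
\]
Together with the bound on the integrand, this shows that
\[
\hat M_l(0)\to\int_0^\infty e^{-l\sigma}R(\sigma)\,\xi(t(\sigma))\,d\sigma\qquad\text{for every integer }l>n .
\]

\emph{Step 4: comparison of the two runs.} These limits agree for the runs $a$ and $b$. By Lerch's theorem, $R^a\,(\xi^a\circ t^a)=R^b\,(\xi^b\circ t^b)$ almost everywhere. The first component gives $R^a=R^b$. Since $t(\sigma)=-\int_0^\sigma R$, the two limit runs have the same time change, the same $t_0$, and the same $\rho$. The remaining components then give $w^a=w^b$ and $v^a=v^b$ almost everywhere on $(t_0,0]$.

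Put $h=e_0^a-e_0^b$. By (R1),
\[
h^{(i)}=e_i^a-e_i^b,\qquad|h|\le N_a+N_b,\qquad|h^{(n)}|\le1\qquad\text{on }(t_0,0].
\]
If $t_0=-\infty$, then \eqref{eq:goal} follows from \eqref{eq:LK}. If $t_0$ is finite, shift $t_0$ to $0$. By \eqref{eq:past} and the continuity of $e^a$ and $e^b$, the triples $\pm(e_0^a,-e_0^b,h)/(1+\varepsilon)$ are admissible with levels $N_a/(1+\varepsilon)$ and $N_b/(1+\varepsilon)$. Then \eqref{eq:goal} follows from \eqref{eq:Gamma}.
\end{IEEEproof}

An inequality such as \eqref{eq:key} yields an estimator by the following lemma.

\begin{lem}\label{lem:readout}
Let $g,b$ be real functions and $X$ a vector function on a nonempty set $\mathcal S$. Suppose that
\[
|g(s)-g(s')|\le b(s)+b(s')+\Lambda|X(s)-X(s')|\qquad\text{for all }s,s'\in\mathcal S .
\]
Then $\psi(x)=\sup_{s\in\mathcal S}\{g(s)-b(s)-\Lambda|x-X(s)|\}$ is finite and $\Lambda$-Lipschitz, and $|\psi(X(s))-g(s)|\le b(s)$ for all $s$.
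\end{lem}

\begin{IEEEproof}
The hypothesis and the triangle inequality give $\psi(x)\le g(s)+b(s)+\Lambda|x-X(s)|$ for every $s$. The definition gives $\psi(X(s))\ge g(s)-b(s)$. A finite supremum of $\Lambda$-Lipschitz functions is $\Lambda$-Lipschitz.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}(b)]
Fix $q$ as in Lemma~\ref{lem:key}. Let $\mathcal S$ be the set of runs with $\rho(0)=1$. It contains the constant run with $N=w=\rho=1$, $e=0$, $v=0$, $\chi=1/q$ and $M_l=\xi/l$. Define $\psi_k$ by Lemma~\ref{lem:readout}, with
\[
g=-e_k(0),\qquad b=c_kN^\alpha,\qquad X=M(0),\qquad\Lambda=q .
\]
Rescaling shows that every run with $\rho(0)>0$ satisfies
\[
\big|e_k(0)+\rho(0)^{n-k}\psi_k\big(M(0)/\rho(0)\big)\big|\le c_kN^\alpha ,
\]
and $|M(0)/\rho(0)|\le q$ by (R4). A run with $\rho(0)=0$ satisfies $|e_k(0)|\le c_kN^\alpha$, by \eqref{eq:key} applied to it and the zero run. By Lemma~\ref{lem:run} and \eqref{eq:out}, we conclude that
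\[
|y_k(t)-f^{(k)}(t)|\le c_kN^\alpha\qquad\text{for }t\ge T_q\text{ and }N\le N_0 .
\]
For given $L$ and $\bar T$, put $\tau=\bar T/T_q$. Feed this differentiator, in the time variable $t/\tau$, with $u/(2L\tau^n)$, and multiply its $k$-th output by $2L\tau^{n-k}$. This gives the theorem with $\vartheta=2N_0/T_q^n$.
\end{IEEEproof}

\begin{rem}\label{rem:global}
Replace \eqref{eq:base} by Levant's homogeneous differentiator with last gain $(1+\varepsilon)/2$, and delete the terms $D_1$ and $D_q$. The bounds \eqref{eq:basebounds} then hold for every $N$, after a time that depends on $N$ and on a bound for the initial error \cite{Lev03}. The same is true of the conclusion of Lemma~\ref{lem:run}, and Lemma~\ref{lem:key} is unchanged. The resulting differentiator is exact in finite time and has accuracy $(1+\varepsilon)\Gamma_{n,k}$ on all of $(0,\infty)$.
\end{rem}

\subsection{Linear filters for a bounded noise range}

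\begin{IEEEproof}[Proof of the upper bound in Theorem \ref{thm:dim}]
Fix $c'\in(C_{n,k},c)$. We claim that there is an integer $q$ such that
\begin{equation}\label{eq:lin}
|h^{(k)}(0)|\le c'N^\alpha+q\max_{1\le l\le q}\Big|\int_0^\infty e^{-l\sigma}(h+\nu)(-\sigma)\,d\sigma\Big|
\end{equation}
whenever $1\le N\le2$, and $|h^{(n)}|\le1$ and $|\nu|\le N$ on $(-\infty,0]$.

Otherwise take a counterexample $(h_q,\nu_q,N_q)$ for each $q$, and put $A_q=\max\{1,|Jh_q(0)|\}$. The functions $h_q/A_q$ are bounded by a fixed polynomial in $|t|$. Along a subsequence they converge locally uniformly, together with their first $n-1$ derivatives, and $\nu_q/A_q$ converges weakly-$*$. The integrals in \eqref{eq:lin}, divided by $A_q$, are at most $1/q$. By Lerch's theorem, the two limits add up to zero.

If $A_q\to\infty$ along a further subsequence, the limit of $h_q/A_q$ is zero, although its derivatives at $0$ form a vector of norm $1$. So $A_q$ is bounded, and we may assume that $h_q\to h$ and $N_q\to N$. Then $|h|\le N$, $|h^{(n)}|\le1$ and $|h^{(k)}(0)|\ge c'N^\alpha$. This contradicts \eqref{eq:LK} and proves the claim.

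Put $\tau_j^n=2^{j+1}\underline N$ for the integers $0\le j\le\log_2(\bar N/\underline N)$, and use the filters
\[
\tau_j\dot x_{j,l}=-l\,x_{j,l}+u,\qquad x_{j,l}(0)=0,\qquad l=1,\dots,q .
\]
Their number is at most $q\,(1+\log_2(\bar N/\underline N))$.

Let $\mathcal S$ be the set of triples $(f,\nu,N)$ on $(-\infty,0]$ with $f\in\mathcal F_{1/2}$, $|\nu|\le N$ and $N\in[\underline N,\bar N]$. Put $X_{j,l}=\int_0^\infty e^{-l\sigma}(f+\nu)(-\tau_j\sigma)\,d\sigma$. For any two triples, $N_a+N_b\in[\tau_j^n,2\tau_j^n]$ for some $j$. Applying \eqref{eq:lin}, rescaled by $\tau_j$, to their difference gives
\[
|f_a^{(k)}(0)-f_b^{(k)}(0)|\le c'(N_a^\alpha+N_b^\alpha)+q\,\tau_0^{-k}|X^a-X^b| .
\]
Lemma~\ref{lem:readout} provides a Lipschitz function $\psi$ with $|\psi(X)-f^{(k)}(0)|\le c'N^\alpha$ on $\mathcal S$. Set $y_k=\psi(x)$.

Given a signal on $[0,\infty)$, extend it to negative times by its Taylor polynomial, without noise. The state $x(t)$ differs from the vector $X$ of the history up to time $t$ by an exponentially decaying term, whose size is bounded in terms of $|Jf(0)|$. Since $c>c'$ and $N>0$, the differentiator has accuracy $c$ on $[\underline N,\bar N]$.
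\end{IEEEproof}

\section{Example}\label{sec:ex}

We bound the gap for the first derivative of a second-order differentiator, that is, for $n=3$ and $k=1$. Let $S(x)=4x^3-3x$ on $[-\frac12,1]$. Extend $S$ to the left by successive even reflections at its critical points $-\frac12,-\frac32,\dots$. Then $S$ is $\mathcal C^2$, with $|S|\le1$ and $|S'''|=24$ almost everywhere. Take
\[
h_1(t)=S(0.7+t),\quad N_1=1,\qquad h_2(t)=0.027\,S(1+t/0.3),\quad N_2=0.027 .
\]
We have $Jh_1(0)=(-0.728,\,2.88,\,16.8)$ and $Jh_2(0)=(0.027,\,0.81,\,7.2)$. Continue $h_1+h_2$ by
\[
h(t)=-0.701+3.69\,t+12\,t^2+4\,t^3,\qquad0\le t\le s=0.249 .
\]
This function is increasing, with $h(s)<1.024<N_1+N_2$ and $\dot h(s)>10.41$. After division by $24$ the triple is admissible. Since $24^{1/3}C_{3,1}=9$,
\[
\frac{\Gamma_{3,1}}{C_{3,1}}\ge\frac{10.41}{9\,(1+0.09)}>1.061 .
\]
The optimal error among all causal exact differentiators is $2^{1/3}C_{3,1}N^{2/3}L^{1/3}\approx3.93\,N^{2/3}L^{1/3}$. By Theorem~\ref{thm:main}(a), no system \eqref{eq:sys} guarantees $4.17\,N^{2/3}L^{1/3}$ for all small $N$. By Theorems~\ref{thm:main}(b) and \ref{thm:gap}, a fixed-time differentiator guarantees $4.96\,N^{2/3}L^{1/3}$.

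\section{Conclusions}\label{sec:con}

The best worst-case accuracy of finite-dimensional differentiators is given by the constants $\Gamma_{n,k}$. It can be approached with fixed-time convergence and lies within a factor of two of the unrestricted optimum. From order two on it is strictly worse than that optimum.

The results have three limitations. The integer $q$ comes from a compactness argument, so we have no explicit bound on the dimension in Theorem~\ref{thm:main}(b), and the maps $\psi_k$ are defined by an optimization problem. We have not decided whether $\Gamma_{n,n-1}=C_{n,n-1}$ for $n\ge3$. Finally, the lower bound concerns systems of the form \eqref{eq:sys}, and it does not cover delays or state resets.

\end{document}
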